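\documentclass[11pt,leqno]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cN}{\mathcal N}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\tr}{\operatorname{tr}}

\title{Gaussianization of Unknown Noise in High Dimensions\\ and Its Application to Functional Estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
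\maketitle

\begin{abstract}
Let $x_j=\theta+\eps_j$, $j\le n$, be observations of $\theta\in\R^d$ with centered noise of unknown distribution. The sharp theory of estimating $f(\theta)$ was built for Gaussian noise and has been extended to other noise one class of functionals at a time. We show that the data themselves can be made Gaussian. If the noise has covariance at most $I$ and norm at most $L\ge1$, then for $0<\eta\le1$ an explicit randomized statistic has the law $\cN(\theta,(1+\eta)I/n)$ up to a total variation error $C\eta^{-3}(d\wedge L^2)\exp(-c\eta^3n/L^2)$. For sub-Gaussian noise the error is smaller than every power of $n$ when $d\log d=o(n)$, and also when $\log^2d=o(n)$ if the coordinates are independent. In these ranges every estimator, test and confidence set for the Gaussian shift model carries over, for every bounded loss, at the cost of a vanishing fraction of the sample. The normal approximation of the sample mean, in comparison, can fail at $d\asymp\sqrt n$. Our condition is sharp: for noise of norm at most $\sqrt d$, Gaussianization with a bounded loss of efficiency is possible if and only if $d\log d=O(n)$. The construction turns the degenerate $U$-statistic expansion of infinite order into a Markov kernel, by means of multipliers derived from the time at which Brownian motion hits a line.
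\end{abstract}

\section{Introduction}

Suppose that we observe
\begin{equation}\label{model}
x_j=\theta+\eps_j,\qquad j=1,\dots,n,
\end{equation}
where $\theta\in\R^d$ is unknown and the $\eps_j$ are centered random vectors whose distribution is also unknown. The dimension may grow with $n$. For standard normal noise, \eqref{model} reduces by sufficiency to the Gaussian shift model
\begin{equation}\label{shift}
Y^*\sim\cN(\theta,\sigma^2I)
\end{equation}
with $\sigma^2=1/n$. In that model the estimation of a functional $f(\theta)$ is well understood, both for smooth $f$ \cite{KZ} and for non-smooth $f$ such as $\ell_p$ norms \cite{CL,CCT}. The optimal estimators remove bias by using the exact form of the normal density.

This article asks whether the whole Gaussian theory can be carried to \eqref{model} in one step. Can one compute, from $x_1,\dots,x_n$ and auxiliary random numbers, a vector whose law is \eqref{shift} with $\sigma^2$ close to $1/n$, without knowing the law of the noise?

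The first candidate is the sample mean $\bar x$. Its covariance is unknown. Even when the covariance is known, its normal approximation can fail once $d$ is of order $\sqrt n$ \cite{Portnoy}. This is the dimension at which bias correction for smooth functionals starts to matter, and in non-smooth problems $d$ is usually far larger than $n$.

\subsection{Related works}

Zhou, Li and Zhang \cite{ZLZ} set out to free functional estimation from the Gaussian assumption. They add to $f(\bar x)$ a Taylor series in which powers of the noise are replaced by $U$-statistics over distinct indices. This gives the Gaussian rates for H\"older smooth functionals under moment conditions. It also gives the Gaussian rates for some non-smooth additive functionals when the coordinates are sub-Gaussian and uncorrelated and $n\gtrsim\log^2d$. Koltchinskii and Li \cite{KL} and Chang and Kuchibhotla \cite{CK} developed related estimators in Banach spaces. The latter reach the range $d\log^2n=o(n)$ for certain infinitely smooth functionals. Gaussian rates under non-Gaussian noise have also been obtained for the estimation of $\theta$ under constraints \cite{PPN}. Each of these results concerns a particular class of targets and losses.

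A second route is normal approximation \cite{Kol22}. For isotropic noise of norm $O(\sqrt d)$, the bound of \cite{Bentkus} over convex sets requires $d=o(n^{2/7})$. The Wasserstein bounds of \cite{Zhai,EMZ} require $d=o(\sqrt n)$, up to logarithms.

Our question belongs to Le Cam's comparison of experiments \cite{LeCam}. Randomizations that produce Gaussian data are known for multinomial, Poisson and density models \cite{Nussbaum,Carter,BCLZ,RSH}. Lou, Bresler and Pananjady \cite{LBP} transform one known location family into another by constructing a nearly positive signed kernel. We follow the same general plan. In those works the parameter determines the law of the data, whereas here the noise law is an infinite-dimensional nuisance parameter. For normal data with unknown variance, Stein \cite{Stein} removed the nuisance by two-stage sampling.

Several ingredients come from the simulation literature. Producing a prescribed function of an unknown mean in distribution is the Bernoulli factory problem \cite{KO,NP}. Products with a Poisson number of factors are a standard way to estimate an exponential without bias \cite{BPRF}, and exact sampling from noisy gradients is studied in \cite{BFR}. Subtracting an estimated covariance from injected Gaussian noise appears in \cite{VZT}. We do not know of an earlier method that produces \eqref{shift} from unknown noise in high dimension with $\sigma^2$ of order $1/n$.

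\subsection{Our contribution}

We answer the question affirmatively and determine when the answer changes. Section \ref{sec:method} constructs the statistic. It is a randomly weighted mean plus a Gaussian vector with data-dependent covariance, and the weights are chosen so that the noise cumulants of all orders cancel. Section \ref{sec:bounds} contains the main result, Theorem \ref{th:main}, which bounds the total variation error for martingale noise. The same section treats unbounded noise and proves two lower bounds. Section \ref{sec:pivot} removes the need for a known covariance bound. Section \ref{sec:functionals} gives the consequences for functional estimation, and Section \ref{sec:proofs} contains the proofs.

The method needs a tail condition on the noise, and Theorem \ref{th:lower} shows that a variance bound alone cannot replace it. For bounded noise our upper and lower bounds match. For sub-Gaussian noise a logarithmic gap remains between the sufficient condition $d\log d=o(n)$ and the necessary condition $d=O(n)$.

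\subsection{Preliminaries and notation}

We write $\|\cdot\|$ for the Euclidean norm and $\preceq$ for the order on symmetric matrices. The law of $Y$ is $\cL(Y)$, and $\TV(P,Q)=\sup_B|P(B)-Q(B)|$. The letter $Z$ denotes a standard normal vector, of the appropriate dimension, independent of everything else. The $\cN(0,A)$ density on $\R$ is $\varphi_A$, and $\Phi$ is the standard normal distribution function. The letters $C$ and $c$ denote positive numerical constants whose values may change.

For a class $\cP$ of noise laws and i.i.d.\ noise, define the deficiency
\begin{equation}\label{deficiency}
\Delta_n(\cP,\kappa)=\inf_{Y}\ \sup_{\theta\in\R^d,\ \cL(\eps_1)\in\cP}\TV\big(\cL(Y),\cN(\theta,\kappa I/n)\big),
\end{equation}
where the infimum is over randomized functions $Y$ of $x_1,\dots,x_n$. We call $\kappa$ the variance inflation.

\section{Gaussianization by a degenerate expansion}\label{sec:method}

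We first explain the idea for i.i.d.\ data in unlimited supply. Fix a center $\tilde\theta$, put $v_j=x_j-\tilde\theta$, and let $N\sim\mathrm{Poisson}(\lambda)$ be independent of the data. For a polynomial $f$,
\begin{equation}\label{expansion}
\prod_{j=1}^N\Big(1+\frac{\langle v_j,\nabla\rangle}{\lambda}\Big)f(\tilde\theta)
=\sum_{k\ge0}\frac1{k!\,\lambda^k}\sum_{j_1,\dots,j_k\le N\ \text{distinct}}
\big\langle f^{(k)}(\tilde\theta),v_{j_1}\otimes\cdots\otimes v_{j_k}\big\rangle .
\end{equation}
The $k$th factorial moment of $N$ is $\lambda^k$, so \eqref{expansion} has mean $f(\theta)$ for every noise law. This is the expansion of \cite{ZLZ} with a fixed center and a Poisson sample size.

Apply \eqref{expansion} formally to the density of \eqref{shift}, viewed as a function of $\theta$. The result is an unbiased estimator of that density. If it were nonnegative, a draw from it would solve our problem. However, the operator $1+\partial$, with $\partial=\langle v,\nabla\rangle$, does not preserve positivity.

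Two other operators do map normal densities to normal densities. The operator $e^{\zeta\partial}$ shifts the mean by $\zeta v$. The operator $e^{-a\partial^2/2}$ lowers the covariance by $avv^\top$, provided that enough covariance is present. We therefore look for a random pair $(\zeta,a)$ for which $e^{\zeta\partial-a\partial^2/2}$ has average $1+\partial$. For $0<\rho\le1/20$, put
\begin{equation}\label{q}
\delta=1+\rho,\qquad \beta=\frac{\rho}{1+\rho},\qquad
q(t)=\frac{\delta^2}{\sqrt{2\pi t^5}}\exp\Big(-\frac{(\delta-\beta t)^2}{2t}\Big),\quad t>0 .
\end{equation}

\begin{proposition}\label{prop:identity}
The function $q$ is a probability density. If $a$ has density $q$ and $\zeta=\delta-\beta a$, then
\begin{equation}\label{identity}
\E\exp(\zeta x-ax^2/2)=1+x\qquad\text{for all }x\ge-\beta .
\end{equation}
Moreover, $\E a=1+\rho$ and $\E e^{\beta^2a/2}=e^\rho/(1+\rho)$.
\end{proposition}

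The mean of $a$ is the variance spent per observation. Any pair that satisfies \eqref{identity} near zero has $\E\zeta=1$ and $\E a=\E\zeta^2\ge1$, so our choice is nearly the cheapest possible. The next lemma is the form of \eqref{identity} that applies when only a finite variance $A$ is available.

\begin{lemma}\label{lem:step}
Let $A\ge1$, let $g:\R\to[0,1]$ be Borel, and put $F(t,z)=\E g(z+\sqrt{A-t}\,Z)$ for $0\le t\le A$. Then
\[
\big|\E[F(a,\zeta);\,a\le A]-F(0,0)-\partial_zF(0,0)\big|\le4e^{-\beta^2A/2},\qquad \P(a>A)\le2e^{-\beta^2A/2}.
\]
\end{lemma}

We can now define the statistic. Its inputs are a number $\eta\in(0,1]$ and a positive definite matrix $\Gamma$ that bounds the noise covariance. Set
\[
\rho=\eta/20,\qquad n_0=\lceil\rho n\rceil,\qquad\lambda=(1-3\rho)n,\qquad
\tilde\theta=\frac1{n_0}\sum_{j\le n_0}x_j,\qquad v_j=x_{n_0+j}-\tilde\theta .
\]
Draw $N\sim\mathrm{Poisson}(\lambda)$, variables $a_1,a_2,\dots$ with density $q$, and $Z$, independently of each other and of the data. With $\zeta_j=\delta-\beta a_j$, define
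\begin{equation}\label{Y}
R=\frac{(1+\eta)\lambda^2}{n}\,\Gamma-\sum_{j=1}^Na_jv_jv_j^\top,\qquad
Y=\tilde\theta+\frac1\lambda\Big(\sum_{j=1}^N\zeta_jv_j+R^{1/2}Z\Big).
\end{equation}
If $N>n-n_0$, or if $R$ is not positive semidefinite, set $Y=\bar x$.

\subsection{Relation to the bootstrap and computation}

The weights $\zeta_j$ have mean one and variance $\rho$, so the first sum in $Y$ is a mild multiplier bootstrap. The Gaussian term supplies the covariance that is missing from the target. The constant choice $\zeta=a=1$ would give an ordinary covariance correction. It satisfies \eqref{identity} only to second order, since $e^{x-x^2/2}=1+x-x^3/3+O(x^4)$. The dependence between $\zeta$ and $a$ cancels all the remaining orders.

To draw $a$, propose $\delta^2/\chi^2_3$ and accept with probability $e^{-\beta^2a/2}$. The acceptance rate is $(1+\rho)e^{-\rho}>0.99$. Computing $Y$ takes $O(nd^2+d^3)$ operations. For a convex loss, an estimator based on $Y$ can be averaged over the auxiliary variables without increasing its risk.

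\section{Error bounds}\label{sec:bounds}

Our main result allows dependent noise. Assume that $(\eps_j)$ is adapted to a filtration $(\cF_j)$ and that, almost surely and for some $L\ge1$,
\begin{equation}\label{noise}
\E[\eps_j\mid\cF_{j-1}]=0,\qquad\E[\eps_j\eps_j^\top\mid\cF_{j-1}]\preceq\Gamma,\qquad\|\Gamma^{-1/2}\eps_j\|\le L .
\end{equation}

\begin{theorem}\label{th:main}
Under \eqref{noise}, for all $n$, $d$, $\theta\in\R^d$ and $\eta\in(0,1]$, the statistic \eqref{Y} satisfies
\begin{equation}\label{main}
\TV\Big(\cL(Y),\ \cN\big(\theta,(1+\eta)\Gamma/n\big)\Big)
\le\frac{C\,(d\wedge L^2)}{\eta^3}\exp\Big(-\frac{c\,\eta^3n}{L^2}\Big).
\end{equation}
\end{theorem}

The statistic does not use $L$. No density, smoothness or non-degeneracy is required of the noise. In the typical case $L^2\asymp d$, the error tends to zero for every fixed $\eta$ when $d\log d=o(n)$, and hence also for some $\eta=\eta_n\to0$. In fixed dimension and for fixed $L$, it is exponentially small in $n$.

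Unbounded noise is handled by a truncation that occurs only in the proof. When groups of coordinates are independent, we treat each group separately.

\begin{corollary}\label{cor:blocks}
Let the $\eps_j$ be i.i.d.\ copies of a centered vector $\eps$ with covariance at most $I$. Suppose that the coordinates are split into $B\ge1$ known groups and that the corresponding subvectors $\eps^{(1)},\dots,\eps^{(B)}$ are independent. Apply \eqref{Y} with $\Gamma=I$ to each group, using independent auxiliary variables, and let $Y$ collect the results. Then for every $L\ge1$,
\[
\TV\Big(\cL(Y),\cN\big(\theta,(1+\eta)I/n\big)\Big)
\le\frac{Cd}{\eta^3}\exp\Big(-\frac{c\eta^3n}{L^2}\Big)+2\Big(n\sum_{i=1}^B\P(\|\eps^{(i)}\|>L)\Big)^{1/2}.
\]
\end{corollary}

For $B=1$ and $\log d=o(n)$, the error therefore vanishes under the Lindeberg-type condition
\begin{equation}\label{lindeberg}
n\,\P\big(\|\eps\|^2>t\,n/\log(ed)\big)\to0\qquad\text{for every }t>0 .
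\end{equation}
For a fixed noise law in fixed dimension, \eqref{lindeberg} follows from finite variance. If $\E\|\eps\|^p=O(d^{p/2})$ for some $p>2$, it holds when $d\log(ed)=o(n^{1-2/p})$.

\subsection{Lower bounds}

Let $\cB(d,L)$ be the class of centered laws on $\R^d$ with covariance at most $I$ and $\|\eps\|\le L$. Let $\cB^\otimes(d,L)$ be the class of products of $d$ laws in $\cB(1,L)$. For $\kappa\ge2$, take $\eta=1$ and $\Gamma=\kappa I/2$ in Theorem \ref{th:main}, coordinatewise for the second class. For both classes this gives
\begin{equation}\label{largekappa}
\Delta_n(\cP,\kappa)\le Cd\exp\big(-c\,n\min\{1,\kappa/L^2\}\big).
\end{equation}
Thus, if $d\to\infty$ and $\log d=o(n)$, an inflation of order $1+L^2\log d/n$ suffices. The next theorem shows that the term $L^2\log d/n$ cannot be improved.

\begin{theorem}\label{th:lower}
For each $\alpha\in(0,1)$ there are $c_\alpha>0$ and $d_\alpha<\infty$ with the following property. If $L^2\le n$, $d\ge d_\alpha$ and $0<\kappa\le c_\alpha L^2\log d/n$, then
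\[
\Delta_n\big(\cB^\otimes(d,L),\kappa\big)\ge1-\alpha .
\]
If also $d\le n$, the same bound holds for $\cB(d,L)$.
\end{theorem}

In particular, as $n\to\infty$,
\[
\Delta_n\big(\cB(d,\sqrt d),\kappa\big)\to0\ \text{ for some fixed }\kappa
\quad\Longleftrightarrow\quad d\log d=O(n).
\]
Sufficiency follows from \eqref{largekappa}. For necessity, apply Theorem \ref{th:lower} to the first $d\wedge n$ coordinates with $L^2=d\wedge n$. Taking $L^2=n$ instead shows that, under a variance bound alone, no fixed inflation works when $d\to\infty$.

The noise used in Theorem \ref{th:lower} is very skewed. A restriction on the dimension is needed even for Gaussian noise with unknown covariance.

\begin{theorem}\label{th:lowerG}
Let $\mathcal G_d=\{\cN(0,\Sigma):\Sigma\preceq I\}$ and fix $\kappa\ge1$. If $n\to\infty$ and $\liminf d/n>\kappa$, then $\liminf\Delta_n(\mathcal G_d,\kappa)>0$.
\end{theorem}

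These lower bounds concern all decision problems at once. A particular functional and loss may require less.

\section{Normality with unknown covariance}\label{sec:pivot}

The bound $\Gamma$ can be estimated from a small part of the sample. Let $\rho=\eta/20$ and $m=\lceil\rho n\rceil$, and put
\[
\widehat\Sigma=\frac1{2m}\sum_{j=1}^m(x_{2j}-x_{2j-1})(x_{2j}-x_{2j-1})^\top,\qquad
\widehat V=\frac{1+\eta/4}{(1-\rho)(n-2m)}\,\widehat\Sigma .
\]
Let $Y$ be the statistic \eqref{Y} computed from the last $n-2m$ observations, with inputs $\eta/4$ and $\Gamma=\widehat\Sigma/(1-\rho)$. If $2m\ge n$ or $\widehat\Sigma$ is singular, set $Y=\bar x$ and $\widehat V=I$.

\begin{theorem}\label{th:pivot}
Let the $\eps_j$ be i.i.d.\ and centered, with unknown covariance $\Sigma\succ0$ and $\|\Sigma^{-1/2}\eps_j\|\le L$. Put $e_n=C\eta^{-3}d\exp(-c\eta^3n/L^2)$. Then
\[
\P\big(\Sigma\preceq n\widehat V\preceq(1+\eta)\Sigma\big)\ge1-e_n,\qquad
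\TV\Big(\cL\big(\widehat V,\widehat V^{-1/2}(Y-\theta)\big),\ \cL(\widehat V,Z)\Big)\le e_n .
\]
\end{theorem}

So $\widehat V^{-1/2}(Y-\theta)$ is a standard normal pivot, and its scale is within a factor $1+\eta$ of the efficient one. For every Borel set $D\subset\R^d$, the region $Y-\widehat V^{1/2}D$ covers $\theta$ with probability $\P(Z\in D)$, up to $e_n$. When $L^2\asymp d$ and $d\log d=o(n)$, this error is smaller than every power of $n$. The set $D$ need not be convex, and it may depend on $\widehat V$.

\section{Estimation of smooth and non-smooth functionals}\label{sec:functionals}

Fix $K\ge1$. Let $\cS_d$ be the class of centered laws with covariance at most $I$ such that $\E e^{\langle u,\eps\rangle}\le e^{K^2\|u\|^2/2}$ for all $u\in\R^d$. Let $\cS_d^\otimes$ be the subclass with independent coordinates.

Consider any parameter set $\Theta\subset\R^d$, any action space, and any measurable loss $\ell(\theta,\cdot)$ with values in $[0,1]$. Let $\mathcal R_n(\cP)$ be the minimax risk in \eqref{model} over $\theta\in\Theta$ and i.i.d.\ noise with law in $\cP$. Let $\mathcal R^*(\sigma^2)$ be the minimax risk in \eqref{shift}. Randomized rules are allowed in both.

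\begin{theorem}\label{th:minimax}
Let $n\to\infty$. Suppose that $\cP=\cS_d$ and $d\log d=o(n)$, or that $\cP=\cS_d^\otimes$ and $\log^2d=o(n)$. There are sequences $\eta_n\to0$ and $\gamma_n$, with $\gamma_n=O((nd)^{-k})$ for every $k$, such that $\Delta_n(\cP,1+\eta_n)\le\gamma_n$. For every $\Theta$ and $\ell$,
\begin{equation}\label{sandwich}
\mathcal R^*(1/n)\ \le\ \mathcal R_n(\cP)\ \le\ \mathcal R^*\big((1+\eta_n)/n\big)+\gamma_n .
\end{equation}
\end{theorem}

Hence polynomial minimax rates are the same in the two models. So are the exact asymptotic constants, whenever the Gaussian risk is insensitive to a factor $1+o(1)$ in the variance. The bound on the deficiency is attained by the statistic of Corollary \ref{cor:blocks}, which depends neither on the target nor on the loss.

\subsection{Smooth functionals}

Let $T$ be any estimator of $f(\theta)$ designed for \eqref{shift} with $\sigma^2=(1+\eta_n)/n$, such as the iterated bootstrap estimator of \cite{KZ}. The laws of $T(Y)$ and $T(Y^*)$ are within $\gamma_n$ in total variation. Every deviation inequality and normal approximation for $T(Y^*)$ therefore holds for $T(Y)$, with $\gamma_n$ added to the probabilities. This covers $d=n^\alpha$ for all $\alpha<1$. The smoothness of $f$ may be measured in any norm, because the condition on the noise does not involve $f$.

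\subsection{The $\ell_1$ norm}

Cai and Low \cite{CL} proved the following. Let $Y^*\sim\cN(\theta,I_d)$ and fix $M>0$. Then, as $d\to\infty$, the minimax mean squared error for $\|\theta\|_1/d$ over $\|\theta\|_\infty\le M$ is $(1+o(1))\beta_*^2M^2(\log\log d/\log d)^2$, where $\beta_*\approx0.2802$ is Bernstein's constant. The same constant holds without normality.

\begin{corollary}\label{cor:l1}
Fix $M>0$, and let $d\to\infty$ with $\log^2d=o(n)$. Then
\[
\inf_{\widehat f}\ \sup_{\|\theta\|_\infty\le M/\sqrt n,\ \cL(\eps_1)\in\cS_d^\otimes}
\E\Big(\widehat f-\frac{\|\theta\|_1}d\Big)^2=(1+o(1))\,\frac{\beta_*^2M^2}n\Big(\frac{\log\log d}{\log d}\Big)^2 .
\]
\end{corollary}

The required sample size is essentially that of \cite{ZLZ}. That paper assumes only uncorrelated coordinates and obtains rates for additive functionals. With independent coordinates, Theorem \ref{th:minimax} gives exact constants and applies to functionals that are not additive.

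\section{Proofs}\label{sec:proofs}

\begin{proof}[Proof of Proposition \ref{prop:identity}]
For $y>0$ and $b\ge0$, let
\[
p_{y,b}(t)=\frac y{\sqrt{2\pi t^3}}\exp\Big(-\frac{(y-bt)^2}{2t}\Big),\qquad t>0 .
\]
This is the probability density of the time at which Brownian motion with drift $b$ first reaches the level $y$ \cite[Section 3.5]{KS}. We have $\partial_y\log p_{y,\beta}(t)=1/y-y/t+\beta$. Since $1-1/\delta-\beta=0$,
\begin{equation}\label{qp}
(1-\partial_y)p_{y,\beta}(t)\big|_{y=\delta}=\frac\delta t\,p_{\delta,\beta}(t)=q(t).
\end{equation}
For $x\ge-\beta$, expanding the squares gives $e^{-(\beta x+x^2/2)t}p_{y,\beta}(t)=e^{-yx}p_{y,\beta+x}(t)$. The integral of this function over $t$ is $e^{-yx}$. Apply $1-\partial_y$ at $y=\delta$. Differentiation under the integral is justified by the bound $p_{y,b}(t)\le ye^{yb}t^{-3/2}e^{-y^2/(2t)}$. We obtain
\[
\int_0^\infty e^{-(\beta x+x^2/2)t}q(t)\,dt=(1+x)e^{-\delta x}.
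\]
At $x=0$ this shows that $q$ is a density, and multiplying by $e^{\delta x}$ gives \eqref{identity}. At $x=-\beta$ it gives $\E e^{\beta^2a/2}=e^{\delta\beta}(1-\beta)=e^\rho/(1+\rho)$. Differentiating \eqref{identity} at zero gives $\E\zeta=1$, so $\E a=(\delta-1)/\beta=1+\rho$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:step}]
Start a Brownian motion $W$ at $z_0<\delta$, and let $\tau$ be the first time at which it meets the line $t\mapsto\delta-\beta t$. Then $\tau$ has density $p_{\delta-z_0,\beta}$. Given $W_A=z<\delta-\beta A$, the path has met the line before time $A$ with probability $\exp\{-2(\delta-z_0)(\delta-\beta A-z)/A\}$. This is the reflection formula for the Brownian bridge \cite[Section 4.3]{KS}. By the strong Markov property, $F(0,z_0)=\E g(W_A)$ equals
\[
\int_0^AF(t,\delta-\beta t)\,p_{\delta-z_0,\beta}(t)\,dt
+\int_{-\infty}^{\delta-\beta A}g(z)\varphi_A(z-z_0)\Big(1-e^{-2(\delta-z_0)(\delta-\beta A-z)/A}\Big)dz .
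\]
Apply $1+\partial_{z_0}$ at $z_0=0$. By \eqref{qp}, the first integral becomes $\E[F(a,\zeta);a\le A]$. The second becomes $\int_{-\infty}^{\delta-\beta A}g(z)u(z)\,dz$, where
\[
u(z)=\varphi_A(z)\Big\{\Big(1+\frac zA\Big)(1-e^{-w})-\frac w\delta e^{-w}\Big\},\qquad w=\frac{2\delta(\delta-\beta A-z)}A\ge0 .
\]
Thus $|u(z)|\le(2+|z|/A)\varphi_A(z)$. For $z\le\delta-\beta A$ we also have
\[
\varphi_A(z)=e^{\beta z+\beta^2A/2}\varphi_A(z+\beta A)\le e^{\rho-\beta^2A/2}\varphi_A(z+\beta A).
\]
Therefore
\[
\int_{-\infty}^{\delta-\beta A}|u(z)|\,dz\le e^{\rho}\big(2+\beta+A^{-1/2}\big)e^{-\beta^2A/2}\le4e^{-\beta^2A/2}.
\]
The bound on $\P(a>A)$ follows from Markov's inequality and Proposition \ref{prop:identity}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
The construction commutes in distribution with the map $x\mapsto\Gamma^{-1/2}x$, so we take $\Gamma=I$. We assume that $\rho n\ge4L^2$, since otherwise \eqref{main} is trivial for large $C$. Put
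\[
r=1+d\wedge L^2,\qquad b=\beta^2\rho n/2,\qquad\kappa_0=(1+\eta)\lambda^2/n .
\]
Since $1+\eta\ge e^{12\rho}$ and $(1-3\rho)^2\ge e^{-7\rho}$, we have $\kappa_0\ge e^{5\rho}n$. For the analysis only, set $\eps_j=0$ for $j>n$. Then $v_j$ is defined for all $j$ and \eqref{noise} still holds.

Let $h=\theta-\tilde\theta$, so that $\|h\|\le L$ and $v_j=h+\eps_{n_0+j}$. Pinelis' inequality \cite[Theorem 3.5]{Pinelis} states that a Hilbert space martingale with $m$ increments of norm at most $L$ has norm above $t$ with probability at most $2e^{-t^2/(2mL^2)}$. Hence
\begin{equation}\label{pilot}
\P(\|h\|^2>\rho)\le2\exp\big(-\rho^2n/(2L^2)\big).
\end{equation}
From now on we condition on $\cF_{n_0}$ and assume that $\|h\|^2\le\rho$. Let $\E_j$ denote the expectation given $\cF_{n_0+j}$ and $a_1,\dots,a_j$. Then
\begin{equation}\label{v}
\E_jv_{j+1}=h,\qquad\|v_{j+1}\|\le2L,\qquad\E_jv_{j+1}v_{j+1}^\top\preceq e^\rho I,\qquad\E_j\|v_{j+1}\|^2\le r .
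\end{equation}
Define
\[
S_j=\sum_{i\le j}\zeta_iv_i,\qquad M_j=\sum_{i\le j}a_iv_iv_i^\top,\qquad R_j=\kappa_0I-M_j,\qquad G_j=\{R_j\succeq\rho nI\}.
\]
The events $G_j$ decrease, $G_0$ is certain, and all of them are independent of $N$.

\medskip\noindent\emph{Step 1: the available covariance is not exhausted.}
We show that
\begin{equation}\label{pstar}
p_*:=\P\big(G_N^c\cup\{N>n-n_0\}\big)\le e^{-\rho^2n/2}+re^{-b/(4L^2)} .
\end{equation}
Since $n-n_0\ge\lambda+\rho n$, Bernstein's inequality for the Poisson law gives $\P(N>n-n_0)\le e^{-\rho^2n/2}$. It remains to bound $\P(G_n^c)$. We use the method of \cite{AW}, with the identity subtracted as in \cite[Chapter 7]{Tropp}.

Let $\vartheta=\beta^2/(8L^2)$. By Proposition \ref{prop:identity},
\[
\E e^{\beta^2a/2}-1=\frac{e^\rho-1-\rho}{1+\rho}\le\frac{\rho^2e^\rho}{2(1+\rho)}\le e^{2\rho}\,\frac{\beta^2}2 .
\]
The function $y\mapsto(e^{\vartheta ay}-1)/y$ is increasing. So for a fixed vector $v$ with $\|v\|\le2L$,
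\[
\E e^{\vartheta avv^\top}\preceq I+\frac{\E e^{\beta^2a/2}-1}{4L^2}\,vv^\top\preceq I+\vartheta e^{2\rho}vv^\top .
\]
Put $D_j=e^{\vartheta M_j}-I\succeq0$. The Golden--Thompson inequality $\tr e^{U+V}\le\tr(e^Ue^V)$ and \eqref{v} give
\[
\E_j\tr D_{j+1}\le\tr D_j+\vartheta e^{2\rho}\tr\big((D_j+I)\,\E_jv_{j+1}v_{j+1}^\top\big)\le\tr D_j+\vartheta e^{3\rho}(\tr D_j+r).
\]
By induction, $\E\tr D_n\le r\{\exp(n\vartheta e^{3\rho})-1\}$. On $G_n^c$, the largest eigenvalue of $M_n$ exceeds $\kappa_0-\rho n\ge ne^{4\rho}$. Markov's inequality now yields
\[
\P(G_n^c)\le r\,\frac{\exp(n\vartheta e^{3\rho})-1}{\exp(n\vartheta e^{4\rho})-1}\le re^{-n\vartheta\rho}=re^{-b/(4L^2)} .
\]
This proves \eqref{pstar}.

\medskip\noindent\emph{Step 2: the effect of one observation.}
Fix a Borel function $g:\R^d\to[0,1]$. For $0\le s\le\lambda$, $y\in\R^d$ and $Q\succeq0$, let
\[
H_s(y,Q)=\E g\big(y+(\lambda-s)h+Q^{1/2}Z\big),\qquad\psi_j(s)=\E[H_s(S_j,R_j);G_j].
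\]
For $Q\succeq\rho nI$, the function $H_s(\cdot,Q)$ is smooth and its gradient is uniformly bounded. Hence
\[
\psi_j'(s)=-\E\big[\langle h,\nabla H_s(S_j,R_j)\rangle;G_j\big].
\]
We claim that
\begin{equation}\label{onestep}
|\psi_{j+1}(s)-\psi_j(s)+\psi_j'(s)|\le\frac{6r}b\,e^{-b/(8L^2)}+\P(G_j\setminus G_{j+1}).
\end{equation}
Work on $G_j$, and condition on $S_j$, $R_j$ and $v=v_{j+1}$. If $v=0$, the state does not change and there is no error. Otherwise put $A=\rho n/\|v\|^2\ge1$, so that $R_j\succeq Avv^\top$. Apply Lemma \ref{lem:step} to the function $z\mapsto H_s(S_j+zv,R_j-Avv^\top)$. Because independent Gaussian covariances add, the function $F$ in that lemma is
\[
F(t,z)=H_s(S_j+zv,R_j-tvv^\top).
\]
Consequently, the conditional mean of $H_s(S_{j+1},R_{j+1})\mathbf 1\{a_{j+1}\le A\}$ differs from
\begin{equation}\label{linear}
H_s(S_j,R_j)+\langle v,\nabla H_s(S_j,R_j)\rangle
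\end{equation}
by at most $4e^{-b/\|v\|^2}$. Replacing $\mathbf 1\{a_{j+1}\le A\}$ by the indicator of $G_{j+1}$ changes this conditional mean by at most the conditional probability of $\{a_{j+1}>A\}\cup G_{j+1}^c$. The first of these two events has probability at most $2e^{-b/\|v\|^2}$.

The expression \eqref{linear} is affine in $v$, and $\E_jv=h$. Its expectation over $G_j$ is therefore $\psi_j(s)-\psi_j'(s)$. Finally, the inequality $e^{-x}\le x^{-1}e^{-x/2}$ and \eqref{v} give
\[
\E_je^{-b/\|v\|^2}\le\frac{\E_j\|v\|^2}b\,e^{-b/(8L^2)}\le\frac rb\,e^{-b/(8L^2)} .
\]
This proves \eqref{onestep}.

\medskip\noindent\emph{Step 3: interpolation in the Poisson mean.}
Let $\pi_j(s)=e^{-s}s^j/j!$ and $\psi(s)=\sum_{j\ge0}\pi_j(s)\psi_j(s)$. The functions $\psi_j$ and $\psi_j'$ are uniformly bounded, and $\pi_j'=\pi_{j-1}-\pi_j$ with $\pi_{-1}=0$. So
\[
\psi'(s)=\sum_{j\ge0}\pi_j(s)\{\psi_{j+1}(s)-\psi_j(s)+\psi_j'(s)\}.
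\]
We have $\int_0^\lambda\pi_j(s)\,ds=\P(N>j)$ and $\sum_j\P(N>j)\P(G_j\setminus G_{j+1})=\P(G_N^c)$. Integrating \eqref{onestep} thus gives
\[
|\psi(\lambda)-\psi(0)|\le\frac{6nr}b\,e^{-b/(8L^2)}+p_* .
\]
At the two endpoints,
\[
\psi(0)=\E g(\lambda h+\sqrt{\kappa_0}\,Z),\qquad\psi(\lambda)=\E\big[g(S_N+R_N^{1/2}Z);G_N\big].
\]
By \eqref{Y}, $\psi(\lambda)$ is within $p_*$ of $\E g(\lambda(Y-\tilde\theta))$. Moreover, $\tilde\theta+h+\sqrt{\kappa_0}\,Z/\lambda$ has the law $\cN(\theta,(1+\eta)I/n)$, which does not depend on the conditioning. Take the supremum over $g$ and remove the conditioning with \eqref{pilot}. The left side of \eqref{main} is then at most
\[
2e^{-\rho^2n/(2L^2)}+2e^{-\rho^2n/2}+2re^{-b/(4L^2)}+\frac{6nr}b\,e^{-b/(8L^2)} .
\]
Since $c\eta^3n\le b\le\eta^3n$, $L\ge1$ and $r\le2(d\wedge L^2)$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:blocks}]
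Let $p_i=\P(\|\eps^{(i)}\|>L)$ and $\Lambda=n\sum_ip_i$. We may assume that $\Lambda\le1$. In every observation, replace $\eps^{(i)}$ by $\eps^{(i)}\mathbf 1\{\|\eps^{(i)}\|\le L\}$. This changes the data with probability at most $\Lambda$.

Let $\mu^{(i)}$ be the mean of the truncated vector. For a unit vector $u$, the Cauchy--Schwarz inequality gives
\[
|\langle u,\mu^{(i)}\rangle|=\big|\E[\langle u,\eps^{(i)}\rangle;\|\eps^{(i)}\|>L]\big|\le\sqrt{p_i}.
\]
So the full vector $\mu$ satisfies $n\|\mu\|^2\le\Lambda$. The modified data follow \eqref{model} with mean $\theta+\mu$. Their groups are independent, and each has covariance at most $I$ and centered noise of norm at most $2L$. Apply Theorem \ref{th:main} to each group and add the errors. Finally, the total variation distance between $\cN(\theta+\mu,(1+\eta)I/n)$ and $\cN(\theta,(1+\eta)I/n)$ is at most $\sqrt n\,\|\mu\|/2$, and $\Lambda+\sqrt\Lambda/2\le2\sqrt\Lambda$.
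\end{proof}

\begin{proof}[Proof of Theorem \ref{th:lower}]
For $\omega\in\{0,1\}^d$ we define the law $P_\omega$ of one observation. For the class $\cB^\otimes(d,L)$, the coordinates are independent, and the $i$th equals $L/2$ with probability $\omega_i/(4n)$ and zero otherwise. For the class $\cB(d,L)$ with $d\le n$, the observation equals $(L/2)e_i$ with probability $\omega_i/(4n)$ for each $i$, and zero otherwise. Here $e_i$ is the $i$th basis vector.

In both cases the mean is $\theta=L\omega/(8n)$, and the noise belongs to the stated class because $L^2\le n$. If $\omega_i=0$, then $P_{\omega+e_i}\ge(1-1/(3n))P_\omega$ as measures. In the second case this uses $P_\omega(\{0\})\ge3/4$. It follows that
\begin{equation}\label{domination}
P_{\omega+e_i}^{\otimes n}\ge\tfrac12P_\omega^{\otimes n}.
\end{equation}

Let the $\omega_i$ be independent with $\P(\omega_i=0)=\epsilon:=\alpha/6$. Consider the task of naming an index $\hat\imath$ with $\omega_{\hat\imath}=0$. By \eqref{domination}, every randomized rule based on the sample satisfies
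\[
\P(\hat\imath=i,\ \omega_i=0)\le\frac{2\epsilon}{1-\epsilon}\,\P(\hat\imath=i,\ \omega_i=1).
\]
Summing over $i$ shows that its probability of success is at most $3\epsilon$.

Now let $Y^*\sim\cN(\theta,\kappa I/n)$ and choose the index of its smallest coordinate. After scaling, the coordinates are $\mu\omega_i+Z_i$ with $\mu=L/(8\sqrt{n\kappa})$. By assumption, $\mu^2\log d\ge1/(64c_\alpha)$. Define $t$ by $d\epsilon\,\Phi(-t)=\log(1/\epsilon)$. If $d_\alpha$ is large, then $t\ge\sqrt{\log d}$. With probability at least $1-(1-\epsilon\Phi(-t))^d\ge1-\epsilon$, some coordinate with $\omega_i=0$ lies below $-t$. The probability that some coordinate with $\omega_i=1$ lies below $-t$ is at most
\[
d\,\Phi(-t-\mu)\le d\,\Phi(-t)e^{-t\mu}=\epsilon^{-1}\log(1/\epsilon)\,e^{-t\mu},
\]
which is at most $\epsilon$ when $c_\alpha$ is small. So this rule succeeds with probability at least $1-2\epsilon$. Applying the same rule to any statistic $Y$ in \eqref{deficiency} shows that $\Delta_n\ge1-5\epsilon\ge1-\alpha$.
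\end{proof}

\begin{proof}[Proof of Theorem \ref{th:lowerG}]
Suppose not. Along a subsequence, $n/d\to\gamma<1/\kappa$ and there are statistics $Y$ whose error in \eqref{deficiency} is $o(1)$. Let $u$ be uniform on the unit sphere, let the noise be $\cN(0,I-uu^\top)$ given $u$, and let $\theta\sim\cN(0,\tau^2I)$ be independent of both. Put
\[
\xi=\sqrt n\,(\bar x-\theta),\qquad W=\sqrt n\,(Y-\bar x),\qquad V=\xi+W .
\]
The law of $(u,V)$ is within $o(1)$ in total variation of the law of $(u,\sqrt\kappa Z)$.

The vector $W$ is a randomized function of $\bar x$ and of the residuals $\eps_j-\bar\eps$. Take $\tau$ large enough, depending on $n$. At a further cost of $o(1)$ in total variation, we may then treat $\bar x$ as independent of $(u,\eps_1,\dots,\eps_n)$, with $\xi=\sqrt n\,\bar\eps$. Two facts follow. First, given $u$ and $W$, the vector $\xi$ is $\cN(0,I-uu^\top)$, because a normal sample mean is independent of the residuals. Second, given the residuals and $W$, rotation invariance shows that $u$ is uniform on the unit sphere of the orthogonal complement of the residuals. This complement has dimension $k=d-n+1$. Let $\Pi$ be the projection onto it.

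Put $m_n=\E\exp\{-\|W\|^2/(2d+2)\}$. The first fact and a Gaussian integral give
\[
e^{-\kappa/2}+o(1)=\E e^{-\|V\|^2/(2d)}\le(1+1/d)^{-(d-1)/2}m_n ,
\]
so $m_n\ge e^{-(\kappa-1)/2}-o(1)$. Next let $\chi>0$ be independent of everything else, with $k\chi^2\sim\chi^2_k$. By the second fact, $\chi u$ is conditionally $\cN(0,\Pi/k)$. Since $\langle u,\xi\rangle=0$, Jensen's inequality gives
\[
e^{-\kappa/2}+o(1)=\E\cos\big(\chi\langle u,V\rangle\big)=\E e^{-\|\Pi W\|^2/(2k)}\ge m_n^{(d+1)/k}.
\]
In the limit, these two bounds give $\kappa\le(\kappa-1)/(1-\gamma)$. This means $\kappa\gamma\ge1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:pivot}]
Note that $L^2\ge d\ge1$. We may assume that $\rho n\ge1$, so that $n-2m\ge(1-4\rho)n$. The matrix $\Sigma^{-1/2}\widehat\Sigma\Sigma^{-1/2}$ is an average of $m$ independent positive semidefinite matrices, each with mean $I$ and norm at most $2L^2$. By the matrix Chernoff inequality \cite[Theorem 5.1.1]{Tropp}, the event
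\[
\mathcal A=\{(1-\rho)\Sigma\preceq\widehat\Sigma\preceq(1+\rho)\Sigma\}
\]
has probability at least $1-2d\exp\{-m\rho^2/(6L^2)\}$. On $\mathcal A$,
\[
\Sigma\preceq n\widehat V\preceq\frac{(1+\eta/4)(1+\rho)}{(1-\rho)(1-4\rho)}\,\Sigma\preceq(1+\eta)\Sigma .
\]
The last step holds because the scalar factor is convex in $\eta$, equals $1$ at $\eta=0$, and is less than $2$ at $\eta=1$. On $\mathcal A$ we also have $\Gamma\succeq\Sigma$. So, given the first $2m$ observations, the remaining noise satisfies \eqref{noise}. Theorem \ref{th:main} then bounds the distance between the conditional law of $Y$ and $\cN(\theta,\widehat V)$. Average over the first $2m$ observations and add $\P(\mathcal A^c)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:minimax}]
Use Corollary \ref{cor:blocks} with one group of size $D=d$ in the first case, and with $d$ groups of size $D=1$ in the second. By \cite[Theorem 2.1]{HKZ}, each group satisfies
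\[
\P\big(\|\eps^{(i)}\|^2>K^2(D+2\sqrt{Dt}+2t)\big)\le e^{-t},\qquad t>0 .
\]
Take $t=\sqrt n$ and $L^2=K^2(2D+3\sqrt n)$. The first hypothesis is equivalent to $d\log n=o(n)$. So in both cases $w_n:=n/(L^2\log(nd))\to\infty$ and $\sqrt n/\log(nd)\to\infty$. With $\eta_n=1\wedge w_n^{-1/4}$, the error for large $n$ is at most
\[
\gamma_n=Cnd\exp\{-c\,w_n^{1/4}\log(nd)\}+2\big(nd\,e^{-\sqrt n}\big)^{1/2},
\]
which is $O((nd)^{-k})$ for every $k$. Applying a decision rule for \eqref{shift} to $Y$ gives the upper bound in \eqref{sandwich}. The lower bound holds because $\cN(0,I)\in\cP$, and $\bar x$ is sufficient for that noise law.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:l1}]
Estimators may be restricted to $[0,M/\sqrt n]$. Then $n/M^2$ times the squared error is a loss with values in $[0,1]$, and \eqref{sandwich} applies. The Gaussian risk increases with the variance, so the upper bound remains valid with $\mathcal R^*(2/n)$. Rescale and apply the theorem of Cai and Low with the bounds $M$ and $M/\sqrt2$. This shows that $\mathcal R^*(1/n)$ and $\mathcal R^*(2/n)$ both equal $(1+o(1))\beta_*^2(\log\log d/\log d)^2$. The term $\gamma_n=O(1/d)$ is negligible.
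\end{proof}

\end{document}
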